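\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\begin{center}
{\Large\bf Random dynamical systems generated by Feller stochastic flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip20pt

{\bf Abstract.} Every consistent sequence of coalescing Feller transition probabilities on a locally compact separable metric space is shown to generate a random dynamical system. All its trajectories are c\`adl\`ag after the starting moment. On $\mathbb{R}$, for continuous one-point motions, all trajectories can be made continuous at the starting moment as well. An example shows that in general right-continuity at the starting moment cannot hold without exceptions.

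\section{Introduction}

We show that the Feller property of finite-point motions is enough for a stochastic flow of mappings to come from a random dynamical system. The obstacle can be seen in the Arratia flow, the system of coalescing Wiener processes started from all points of the plane. Almost surely only one trajectory starts from a fixed point. But at random moments this trajectory passes through points from which a second one starts, and at each of them a cocycle has to choose the continuation of the incoming trajectory. In the Arratia flow all incoming trajectories belong to one countable family, and this settles the choice. A general flow has no such family. It is not even clear that two trajectories cannot arrive at one point and demand different continuations.

Let $M$ be a locally compact separable metric space. For each $n\geq1$ let $\{P^{(n)}_t:t\geq0\}$ be a transition probability on $M^n$ with semigroup $T^{(n)}$. We use the following conditions, numbered as in \cite{R}.

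{\bf TP1} (Feller condition) Each $T^{(n)}$ is a Feller semigroup on $C_0(M^n)$.

{\bf TP2} (consistency) For $i_1<\ldots<i_k$ the projection onto the coordinates $i_1,\ldots,i_k$ maps $P^{(n)}_t(x,\cdot)$ to $P^{(k)}_t((x_{i_1},\ldots,x_{i_k}),\cdot)$.

{\bf TP3} (coalescing condition) Each measure $P^{(2)}_t((x,x),\cdot)$ is concentrated on the diagonal.

{\bf TP4} (continuity of trajectories) $P^{(1)}_t(x,M\setminus V)=o(t)$, $t\to0$, for every $x$ and every open $V\ni x$.

Conditions {\bf TP2, TP3} are necessary for any flow of mappings. Together with {\bf TP1} they are the assumptions under which Le Jan and Raimond \cite{LJR} construct a weak flow. The next two definitions are those of \cite{R}, with $M$ in place of $\mathbb{R}$.

\begin{definition}\label{d:flow}
A stochastic flow generated by $\{P^{(n)}:n\geq1\}$ is a family of mappings $\psi_{s,t}:\Omega\times M\to M$, $s\leq t$, with three properties.

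{\bf SF1} Each $\psi_{s,t}$ is measurable.

{\bf SF2} $\psi_{s,t}(\psi_{r,s}(x))=\psi_{r,t}(x)$ a.s.\ for every $r\leq s\leq t$ and $x\in M$.

{\bf SF3} Let $\mathcal{F}^\psi_s=\sigma(\psi_{p,q}(x):p\leq q\leq s,\ x\in M)$. If $\xi\in M^n$ is $\mathcal{F}^\psi_s$-measurable, then the conditional law of $(\psi_{s,t}(\xi_1),\ldots,\psi_{s,t}(\xi_n))$ given $\mathcal{F}^\psi_s$ is $P^{(n)}_{t-s}(\xi,\cdot)$.
\end{definition}

We call a flow \emph{strong} if $\psi_{s,t}\circ\psi_{r,s}=\psi_{r,t}$ for all $r\leq s\leq t$ and all $\omega$.

\begin{definition}\label{d:rds}
A metric dynamical system is a probability space $(\Omega,\mathcal{F},\mathbb{P})$ with a jointly measurable group $\{\theta_h:h\in\mathbb{R}\}$ of transformations preserving $\mathbb{P}$. A random dynamical system over $\theta$ is a mapping $\varphi:\mathbb{R}_+\times\Omega\times M\to M$ with two properties.

{\bf RDS1} $\varphi$ is jointly measurable.

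{\bf RDS2} For all $s,t\geq0$, $\omega\in\Omega$ and $x\in M$,
$$
\varphi(0,\omega,x)=x,\qquad \varphi(t+s,\omega,x)=\varphi(t,\theta_s\omega,\varphi(s,\omega,x)).
$$
\end{definition}

Darling \cite{Darling} built strong flows in great generality, but they are not measurable in $s$, $t$ or $x$. The perfection theorems of Kager and Scheutzow \cite{KS} and of Ling, Scheutzow and Vorkastner \cite{LSV} start from a flow that is already strong and is right-continuous in both time variables. Riabov \cite{R} constructed a random dynamical system for $M=\mathbb{R}$ under {\bf TP1--TP4} and two more conditions. These are an estimate {\bf TP5} of the meeting time, which forces instantaneous coalescence, and the absence of atoms of $P^{(1)}_t(x,\cdot)$, {\bf TP6}. This construction was developed in \cite{DRS,Rdual}. Raimond and Riabov \cite{RR} raised the question whether a general flow has a measurable strong modification with c\`adl\`ag trajectories. They obtained continuous modifications under a compactness assumption and conditions on bifurcation points. Their results apply to certain instantaneously coalescing flows on metric graphs and to the Burdzy--Kaspi flow.

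Our main result removes {\bf TP4, TP5, TP6} and the restriction $M=\mathbb{R}$ from \cite[Th.~1.1]{R}.

\begin{theorem}\label{t:main}
Assume {\bf TP1--TP3}. There are a Polish space $\Omega$ with Borel $\sigma$-field $\mathcal{F}$, a continuous mixing metric dynamical system $(\Omega,\mathcal{F},\mathbb{P},\theta)$ and a random dynamical system $\varphi$ over $\theta$ with the following properties.
\begin{enumerate}
\item $\psi_{s,t}(\omega,x)=\varphi(t-s,\theta_s\omega,x)$ is a stochastic flow generated by $\{P^{(n)}:n\geq1\}$. It generates $\mathcal{F}$ up to null sets.
\item For all $\omega$ and $x$ the trajectory $t\mapsto\varphi(t,\omega,x)$ is c\`adl\`ag on $(0,\infty)$ and has a limit $\varphi(0+,\omega,x)$. Under {\bf TP4} it is continuous on $(0,\infty)$.
\item For every $x$ one has $\varphi(0+,\omega,x)=x$ a.s.
\end{enumerate}
\end{theorem}

The system of \cite{R} has trajectories that are continuous at $t=0$ without exceptions. On the real line this property, too, needs neither {\bf TP5} nor {\bf TP6}.

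\begin{theorem}\label{t:line}
Let $M=\mathbb{R}$ and assume {\bf TP1--TP4}. Then $\varphi$ in Theorem \ref{t:main} can be chosen so that all trajectories are continuous on $[0,\infty)$ and all mappings $x\mapsto\varphi(t,\omega,x)$ are nondecreasing.
\end{theorem}

In general the words ``a.s.'' in property 3 cannot be removed. Thus the question of \cite{RR} on strong c\`adl\`ag modifications has a negative answer, and by Theorem \ref{t:main} the starting moment is the only obstruction.

\begin{theorem}\label{t:ex}
There are a countable compact space $M$, a point $x_*\in M$ and transition probabilities satisfying {\bf TP1--TP3} with the following property. For any strong flow $\psi$ generated by them, almost surely there is $s\in\mathbb{R}$ such that $\psi_{s,t}(x_*)$ does not converge to $x_*$ as $t\downarrow s$.
\end{theorem}

We do not know whether {\bf TP4} gives continuity at $t=0$ without exceptions on spaces other than $\mathbb{R}$. In particular, our results do not contain those of \cite{RR} on metric graphs.

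The proof of Theorem \ref{t:main} rests on a martingale argument. We predict the future position of a particle from its present position and from a noisy observation of the future of finitely many reference particles. Doob's inequality shows that the prediction is accurate at all moments simultaneously. Paths that obey the predictions cannot meet and then separate, and they form the cocycle. The metric dynamical system is built in Section 2 and the cocycle in Section 3. In Section 4 we prove Theorem \ref{t:line} by a bisection procedure. Section 5 contains applications and the proof of Theorem \ref{t:ex}.

\section{Metric dynamical system}

Let $K=M\cup\{\partial\}$ be the one-point compactification of $M$. We identify $K$ with a compact subset of the Hilbert cube $\mathbb{I}=\prod_{k\geq1}[0,2^{-k}]\subset\ell^2$ and write $\|\cdot\|$ for the norm of $\ell^2$. Fix a countable dense set $U\subset M$.

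Condition {\bf TP2} holds for arbitrary indices $i_1,\ldots,i_k$. Indeed, start $kn$ particles from $k$ copies of $x\in M^n$, take the $i_l$-th particle of the $l$-th copy, and use {\bf TP3}.

Extend $P^{(n)}$ to $K^n$ by leaving the coordinates equal to $\partial$ at rest. Constants and $C_0$-functions of subsets of coordinates span a dense subspace of $C(K^n)$. Hence $T^{(n)}$ is a Feller semigroup on $C(K^n)$, and $T^{(n)}_tF(z)$ is continuous in $(t,z)$ for $F\in C(K^n)$. The law $\mathbb{P}^{(n)}_z$ of the $n$-point motion in the Skorokhod space depends continuously on $z$ \cite[Ch.~4, Th.~2.5]{EK}. So {\bf TP3} and compactness give, for all $L,\varepsilon>0$,
\begin{equation}\label{e:two}
\lim_{\delta\to0}\ \sup_{\|x-y\|\leq\delta}\mathbb{P}^{(2)}_{(x,y)}\Big(\sup_{t\leq L}\|X_1(t)-X_2(t)\|>\varepsilon\Big)=0.
\end{equation}

Let $W$ be the standard Borel space of c\`adl\`ag paths $[0,\infty)\to M$. If {\bf TP4} holds, let $W$ consist of continuous paths only. The one-point motion started in $M$ has paths in $W$ \cite[Ch.~4, Th.~2.7, Prop.~2.9]{EK}.

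\begin{definition}
Given a filtration $(\mathcal{G}_t)_{t\in\mathbb{R}}$, a particle born at time $s$ is an adapted process $Z(t)$, $t\geq s$, with $Z(s+\cdot)\in W$. A family of particles is a system if
\begin{equation}\label{e:sys}
\mathbb{E}\big[F(Z_1(t),\ldots,Z_n(t))\,|\,\mathcal{G}_r\big]=T^{(n)}_{t-r}F(Z_1(r),\ldots,Z_n(r))
\end{equation}
for all $r\leq t$, all $F\in C(K^n)$ and all members $Z_1,\ldots,Z_n$ born not later than $r$.
\end{definition}

\begin{lemma}\label{l:base}
There are a continuous mixing metric dynamical system on a Polish space $\Omega$ and Borel mappings $\eta_u:\Omega\to W$, $u\in U$, with $\eta_u(\omega)(0)=u$, such that the processes
$$
Y_{p,u}(\omega,t)=\eta_u(\theta_p\omega)\big((t-p)^+\big),\qquad p\in\mathbb{R},\ u\in U,
$$
regarded as particles born at time $p$, form a system in their natural filtration. They generate $\mathcal{F}$ up to null sets.
\end{lemma}

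\begin{proof}
For finitely many points $(p,u)$, keep each particle at $u$ until time $p$. Between consecutive birth times, move the particles already born by the appropriate $P^{(n)}$. These laws are consistent. Kolmogorov's theorem gives a system $\{Y'_{p,u}\}$ on some probability space, as in \cite[Lemma 3.1]{R}.

Let $W_*$ be the set of $w\in W^U$ with $w_u(0)=u$ for all $u$. Restricting paths to rational times, we regard $W_*$ as a Borel subset of the compact convex set $E=\mathbb{I}^{U\times\mathbb{Q}_+}$. The $E$-valued process $\eta'_p=(Y'_{p,u}(p+\cdot))_{u\in U}$ is stationary. It is continuous in probability by \eqref{e:two}, because $Y'_{p,u}(p')\to u$ as $p'\downarrow p$. We take a jointly measurable modification of it.

Let $\Omega$ be the space of Lebesgue classes of measurable functions $\mathbb{R}\to E$, with the topology of local convergence in measure. It is Polish, and $\theta_h\omega=\omega(h+\cdot)$ is a continuous action. Let $\mathbb{P}$ be the law of the class of $p\mapsto\eta'_p$. By Fubini's theorem $\mathbb{P}$ is determined by the finite-dimensional distributions of $\eta'$, so it is $\theta$-invariant.

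Choose $\delta_k\downarrow0$ so fast that, for every $p$,
$$
\delta_k^{-1}\int_p^{p+\delta_k}\eta'_v\,dv\to\eta'_p\quad\mbox{a.s.}
$$
Put $\eta(\omega)=\lim_k\delta_k^{-1}\int_0^{\delta_k}\omega(v)\,dv$ if the limit exists and lies in $W_*$. Otherwise let $\eta(\omega)$ be the family of constant paths. Then $(\eta\circ\theta_p)_p$ and $(\eta'_p)_p$ have the same finite-dimensional distributions, so $\{Y_{p,u}\}$ is a system.

By Lebesgue's differentiation theorem, almost surely $\omega(p)=\eta(\theta_p\omega)$ for a.e.\ $p$. Hence the variables $\eta\circ\theta_p$ generate $\mathcal{F}$ up to null sets. Finally, by \eqref{e:sys} the variables $Y_{p,u}(t)$ with $|p|,|t|\leq L$ are independent of their shifts by $h>2L$. This gives mixing.
\end{proof}

From now on $\mathcal{G}_t$ is generated by the null sets of $\mathcal{F}$ and by all $Y_{p,u}(r)$, $r\leq t$.

\begin{lemma}\label{l:part}
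For each $s$ and each $\mathcal{G}_s$-measurable $\xi\in M$ there is a particle $Z_{s,\xi}$, born at time $s$ at the point $\xi$, with the following property. If $\xi_k\in U$ are $\mathcal{G}_s$-measurable and $\xi_k\to\xi$ in probability, then $Y_{s,\xi_k}\to Z_{s,\xi}$ locally uniformly in probability. All the particles $Z_{s,\xi}$ and $Y_{p,u}$ together form a system.
\end{lemma}

\begin{proof}
For $U$-valued starting points, \eqref{e:sys} follows by splitting $\Omega$ according to their values. Applying \eqref{e:two} conditionally on $\mathcal{G}_s$, we see that $Y_{s,\xi_k}$ converges and that the limit does not depend on the sequence $\xi_k$. The limit is adapted and c\`adl\`ag in $K$. Equality \eqref{e:sys} passes to the limit, since $T^{(n)}_tF$ is continuous. In particular the limit is a one-point motion started in $M$, so its paths lie in $W$ after a change on a null set.
\end{proof}

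The next lemma extends an almost sure property to whole orbits of $\theta$.

\begin{lemma}\label{l:sel}
Let $\Omega_1$ be a Borel set of full measure. There are a $\theta$-invariant Borel set $\Omega^*$ of full measure and a Borel function $v:\Omega^*\to(0,1)$ such that $\theta_{-v(\omega)}\omega\in\Omega_1$ for all $\omega\in\Omega^*$.
\end{lemma}

\begin{proof}
Take $\Omega^*=\{\omega:\theta_h\omega\in\Omega_1\mbox{ for a.e.\ }h\}$. A Borel subset of $\Omega^*\times(0,1)$ whose sections all have positive Lebesgue measure contains the graph of a Borel function \cite[Cor.~18.7]{Kechris}. Apply this to $\{(\omega,v):\theta_{-v}\omega\in\Omega_1\}$.
\end{proof}

\section{Random dynamical system}

The following lemma is the key step. The function $H$ in it does not depend on the particle, and the supremum is inside the expectation.

\begin{lemma}\label{l:pred}
For every $\varepsilon>0$ there is a Borel mapping $H:\Omega\times[-1,0]\times K\to\mathbb{I}$ with two properties.
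\begin{enumerate}
\item For every $\omega$ and every right-continuous path $\gamma$, the function $r\mapsto H(\omega,r,\gamma(r))$ is right-continuous.
\item For every particle $Z=Z_{s,\xi}$ and every $t\geq s$,
$$
\mathbb{E}\sup_{s\vee(t-1)\leq r\leq t}\big\|H(\theta_t\omega,r-t,Z(r))-Z(t)\big\|\leq6\varepsilon.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We will build $H$ from finitely many processes $Y_{p,u}$. Since
$$
Y_{p,u}(\theta_t\omega,r)=Y_{p+t,u}(\omega,r+t),
$$
the proof of property 2 is the same for all $t$. We write it for $t=0$ and put $a=s\vee(-1)$.

\emph{Reference particles.} The function
$$
g(y,u)=\sup_{0\leq\tau\leq1}\int\|z_1-z_2\|^2\,P^{(2)}_\tau((y,u),dz)
$$
is continuous on $K^2$ and vanishes on the diagonal. So $\int g(y',u)P^{(1)}_\tau(y,dy')$ is continuous in $(\tau,y,u)$ and vanishes when $\tau=0$ and $y=u$. By compactness there are an integer $l$, a finite set $U_0\subset U$ and a Borel mapping $\nu:M\to U_0$ such that
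$$
\int g(y',\nu(y))\,P^{(1)}_\tau(y,dy')\leq\varepsilon^2\qquad\mbox{for all }y\in M,\ \tau\leq1/l.
$$
Let $J=\{-1,-1+1/l,\ldots,0\}\times U_0$ and $Y_J=(Y_{p,u})_{(p,u)\in J}$. These objects do not depend on $Z$.

Let $p$ be the first grid point with $p\geq a$, and put $j=(p,\nu(Z(a)))$. The index $j$ is $\mathcal{G}_a$-measurable. Conditioning on $\mathcal{G}_p$ and then on $\mathcal{G}_a$ gives
\begin{equation}\label{e:ref}
\mathbb{E}\|Z(0)-Y_j(0)\|^2\leq\mathbb{E}\,g\big(Z(p),\nu(Z(a))\big)\leq\varepsilon^2.
\end{equation}

\emph{Noisy observation.} Choose a finite set $\mathcal{C}\subset K^J$ and strictly positive continuous functions $\chi_c$, $c\in\mathcal{C}$, on $K^J$ such that
\begin{equation}\label{e:chi}
\sum_c\chi_c(z)=1,\qquad\sum_c\chi_c(z)\max_{i\in J}\|z_i-c_i\|^2\leq\varepsilon^2\qquad(z\in K^J).
\end{equation}
A fine partition of unity, mixed with a small multiple of the uniform weights, has these properties. On an extension of $\Omega$ let $C$ be a random element of $\mathcal{C}$ with $\mathbb{P}(C=c\,|\,\mathcal{F})=\chi_c(Y_J(0))$. It is used only in the estimate.

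\emph{Definition of $H$.} Let $r\in[-1,0]$ and $(y,z)\in K\times K^J$. Consider the following motion on the time interval $[r,0]$, started from $(y,z)$. The first coordinate is released at time $r$, and the coordinate with index $(p,u)$ at time $p\vee r$. Released coordinates move jointly by the appropriate $P^{(n)}$, and the others rest. Let $Q_rF(y,z)$ be the expectation of $F\in C(K\times K^J)$ at time $0$.

The operator $Q_r$ is a finite composition of Feller semigroups acting on groups of coordinates. Hence $Q_rF(y,z)$ is continuous in $(r,y,z)$. Applying \eqref{e:sys} between consecutive grid points, we get
\begin{equation}\label{e:Q}
\mathbb{E}\big[F(Z(0),Y_J(0))\,|\,\mathcal{G}_r\big]=Q_rF(Z(r),Y_J(r)),\qquad a\leq r\leq0.
\end{equation}
Regard $\chi_c$ as a function of $(y,z)$, let $\pi(y,z)=y$, and put
$$
h_c(r,y,z)=\frac{Q_r(\pi\chi_c)(y,z)}{Q_r\chi_c(y,z)},\qquad
H(\omega,r,y)=\sum_c\chi_c(Y_J(0))\,h_c(r,y,Y_J(r)).
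$$
Here $Q_r$ acts on $\pi\chi_c$ coordinatewise. The functions $h_c$ are continuous with values in $\mathbb{I}$. This gives property 1.

\emph{The estimate.} Let $D_r=h_C(r,Z(r),Y_J(r))$. For $B\in\mathcal{G}_r$, two applications of \eqref{e:Q} give
$$
\begin{aligned}
\mathbb{E}\big[Z(0)1_B1_{\{C=c\}}\big]&=\mathbb{E}\big[1_B\,Q_r(\pi\chi_c)(Z(r),Y_J(r))\big]\\
&=\mathbb{E}\big[1_B\,h_c(r,Z(r),Y_J(r))\,\chi_c(Y_J(0))\big]=\mathbb{E}\big[D_r1_B1_{\{C=c\}}\big].
\end{aligned}
$$
Thus $D_r=\mathbb{E}[Z(0)\,|\,\mathcal{G}_r\vee\sigma(C)]$, $a\leq r\leq0$, is a right-continuous martingale.

The coordinate $C_j$ is measurable with respect to $\mathcal{G}_a\vee\sigma(C)$. By \eqref{e:ref} and \eqref{e:chi}, the $L^2$-norm of $Z(0)-C_j$ is at most $2\varepsilon$. Apply Doob's $L^2$-inequality to the submartingale $\|D_r-C_j\|$. It shows that $\sup_r\|D_r-C_j\|$ has $L^2$-norm at most $4\varepsilon$. Therefore
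$$
\mathbb{E}\sup_{a\leq r\leq0}\|D_r-Z(0)\|\leq6\varepsilon.
$$
It remains to average over $C$. By convexity,
$$
\begin{aligned}
\sup_r\|H(\omega,r,Z(r))-Z(0)\|&\leq\sum_c\chi_c(Y_J(0))\sup_r\|h_c(r,Z(r),Y_J(r))-Z(0)\|\\
&=\mathbb{E}\Big[\sup_r\|D_r-Z(0)\|\ \Big|\ \mathcal{F}\Big].
\end{aligned}
$$
Taking expectations proves property 2.
\end{proof}

Let $H_N$ be the mapping that corresponds to $\varepsilon=2^{-N}$. In the next definition we ask for convergence at almost every time, which makes the condition compatible with all shifts. This device is familiar from perfection theorems \cite{KS,LSV}.

\begin{definition}
A path $\gamma\in W$ is admissible for $\omega\in\Omega$ if for Lebesgue almost every $t>0$
\begin{equation}\label{e:adm}
\lim_{N\to\infty}\ \sup_{(t-1)^+\leq r\leq t}\big\|H_N(\theta_t\omega,r-t,\gamma(r))-\gamma(t)\big\|=0.
\end{equation}
\end{definition}

\begin{lemma}\label{l:adm}
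The set $\Gamma=\{(\omega,\gamma):\gamma\mbox{ is admissible for }\omega\}$ is Borel, and the following properties hold.

{\bf A1} If $(\omega,\gamma)\in\Gamma$ and $s\geq0$, then $(\theta_s\omega,\gamma(s+\cdot))\in\Gamma$.

{\bf A2} If $(\omega,\gamma),(\omega,\gamma')\in\Gamma$ and $\gamma(0)=\gamma'(0)$, then $\gamma=\gamma'$.

{\bf A3} For every particle $Z_{s,\xi}$ one has $(\theta_s\omega,Z_{s,\xi}(s+\cdot))\in\Gamma$ a.s.
\end{lemma}

\begin{proof}
By right-continuity, the supremum in \eqref{e:adm} can be taken over rational $r$ and $r=t$. So it is a Borel function of $(\omega,\gamma,t)$, and $\Gamma$ is Borel by Fubini's theorem.

The supremum for $(\theta_s\omega,\gamma(s+\cdot),t)$ does not exceed the supremum for $(\omega,\gamma,s+t)$. This gives {\bf A1}.

To prove {\bf A2}, take $r=0$ in \eqref{e:adm}. For a.e.\ $t\in(0,1)$,
$$
\gamma(t)=\lim_NH_N(\theta_t\omega,-t,\gamma(0))=\gamma'(t).
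$$
By right-continuity $\gamma=\gamma'$ on $[0,1)$. Apply {\bf A1} with $s=1/2$ and iterate.

For the pair in {\bf A3} and a fixed $t$, the expectations of the suprema in \eqref{e:adm} are summable in $N$ by Lemma \ref{l:pred}. So \eqref{e:adm} holds a.s.\ for each $t$, and Fubini's theorem gives {\bf A3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By {\bf A2} the Borel mapping $(\omega,\gamma)\mapsto(\omega,\gamma(0))$ is injective on $\Gamma$. By the Lusin--Souslin theorem \cite[Cor.~15.2]{Kechris}, its image $G\subset\Omega\times M$ is Borel and its inverse is Borel. For $(\omega,x)\in G$ let $\gamma_{\omega,x}$ be the admissible path that starts at $x$.

Fix $u\in U$. The set $\Omega_1=\{\omega:(\omega,\eta_u(\omega))\in\Gamma\}$ has full measure by {\bf A3}. Take $\Omega^*$ and $v$ from Lemma \ref{l:sel}. For $\omega\in\Omega^*$ and $(\omega,x)\notin G$ put
$$
\gamma_{\omega,x}=\eta_u(\theta_{-v(\omega)}\omega)(v(\omega)+\cdot).
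$$
This path need not start at $x$, but by {\bf A1} it is admissible for $\omega$. Define
$$
\varphi(t,\omega,x)=\begin{cases}\gamma_{\omega,x}(t),&t>0,\ \omega\in\Omega^*,\\ x,&\mbox{otherwise.}\end{cases}
$$
Then {\bf RDS1} and property 2 of the theorem hold.

Condition {\bf RDS2} is trivial if $s=0$ or $\omega\notin\Omega^*$. Otherwise the path $\varphi(s+\cdot,\omega,x)$ is admissible for $\theta_s\omega\in\Omega^*$ by {\bf A1}, and it starts at $y=\varphi(s,\omega,x)$. By {\bf A2} it equals $\gamma_{\theta_s\omega,y}$. This is {\bf RDS2}.

Conditions {\bf SF1, SF2} follow at once. By {\bf A2} and {\bf A3}, for every $s$ and every $\mathcal{G}_s$-measurable $\xi$, almost surely
\begin{equation}\label{e:id}
\psi_{s,t}(\xi)=Z_{s,\xi}(t)\quad\mbox{for all }t\geq s.
\end{equation}
This gives property 3. It also shows that $\psi$ generates $\mathcal{F}$ up to null sets and that $\mathcal{F}^\psi_s\subset\mathcal{G}_s$. So if $\xi\in M^n$ is $\mathcal{F}^\psi_s$-measurable, then by \eqref{e:id} and \eqref{e:sys} the conditional law of $(\psi_{s,t}(\xi_i))_{i\leq n}$ given $\mathcal{G}_s$ is $P^{(n)}_{t-s}(\xi,\cdot)$. This kernel is $\mathcal{F}^\psi_s$-measurable, which proves {\bf SF3}.
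\end{proof}

\section{Flows on the real line}

\subsection{Extension of a skeleton}

This subsection is deterministic. A \emph{skeleton} is a sequence of continuous paths $y_i:[p_i,\infty)\to\mathbb{R}$ with two properties.

{\bf S1} If $y_i(r)=y_k(r)$, then $y_i=y_k$ on $[r,\infty)$.

{\bf S2} For every $s$ the set $\{y_i(s):p_i<s\}$ is dense in $\mathbb{R}$.

In \cite{R} a skeleton is extended to a flow by a one-sided envelope. In general an envelope may touch a path of the skeleton and then leave it, which destroys the flow property. The next lemma shows that a suitable path can always be found between the two envelopes.

\begin{lemma}\label{l:ext}
To every skeleton one can assign mappings $f_{s,t}:\mathbb{R}\to\mathbb{R}$, $0\leq s\leq t\leq1$, so that
\begin{enumerate}
\item $t\mapsto f_{s,t}(x)$ is continuous and $f_{s,s}(x)=x$;
\item $f_{s,t}(y_i(s))=y_i(t)$ whenever $p_i\leq s$;
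\item $f_{r,t}\circ f_{s,r}=f_{s,t}$ for $s\leq r\leq t$;
\item $f_{s,t}(x)$ is a Borel function of $(s,t,x)$ and of the skeleton, and does not depend on the enumeration of the skeleton.
\end{enumerate}
\end{lemma}

Call $\gamma:[s,1]\to[-\infty,\infty]$ a \emph{trail} if no difference $\gamma-y_i$ takes both a positive and a negative value on its domain. Non-crossing paths of this kind, and their description by Dedekind cuts, are studied by Freeman and Swart \cite{FS}. Restrictions of skeleton paths are trails, and so are pointwise limits of trails. We need three more facts.

{\bf T1} If $\gamma(q)<\gamma'(q)$ for two trails, then some skeleton path lies between them on $[q,1]$, and $\gamma\leq\gamma'$ on their whole common domain.

Indeed, by {\bf S2} some $y_i$ lies strictly between the trails at time $q$, and neither of them can cross it. Applied at an earlier time, the same argument excludes the opposite inequality there.

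{\bf T2} A trail with a finite initial value is finite and continuous.

It stays between two skeleton paths, so it is finite. By {\bf S2}, near any time $t$ it is enclosed by two skeleton paths that are born before $t$ and are arbitrarily close at $t$.

{\bf T3} For $p\in[0,1]$ and $u\in\mathbb{R}$ the function
$$
m_{p,u}(t)=\sup\{y_i(t):p_i\leq p\wedge t,\ y_i(p)<u\},\qquad0\leq t\leq1,
$$
with $\sup\emptyset=-\infty$, is a trail, and $m_{p,u}(p)=u$.

The equality follows from {\bf S2}. If $p_k\leq p$, then $y_k\leq m_{p,u}$ or $y_k\geq m_{p,u}$ throughout, according to whether $y_k(p)<u$ or not. Let $p_k>p$ and $m_{p,u}(t)>y_k(t)$ for some $t$. Then $y_i(t)>y_k(t)$ for some $y_i$ in the supremum, and so $m_{p,u}\geq y_i\geq y_k$ on $[p_k,1]$.

\medskip

Let $\gamma$ be a trail starting from a point $(s,x)\in[0,1]\times\mathbb{R}$. Denote by $S^+(\gamma)$ the set of $r\in[s,1]$ such that $\gamma(r)=y_i(r)$ and $\gamma(t)>y_i(t)$ for some $i$ and some $t>r$. Define $S^-(\gamma)$ in the same way with $\gamma(t)<y_i(t)$. Both sets are empty exactly when $\gamma$ follows every skeleton path that it meets. Call $\gamma$ \emph{high} if there is $r\in S^+(\gamma)$ with $S^-(\gamma)\cap[s,r]=\emptyset$, and \emph{low} otherwise.

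\begin{lemma}\label{l:type}
Let $\gamma,\gamma'$ be trails from $(s,x)$, let $y$ be a skeleton path, and let $s\leq r<t\leq1$. Suppose that $\gamma(r)=\gamma'(r)=y(r)$, and that $\gamma(t)$ and $\gamma'(t)$ lie strictly on the same side of $y(t)$. Then $\gamma$ and $\gamma'$ are both high or both low.
\end{lemma}

\begin{proof}
Suppose that the trails differ at some time before $r$. By {\bf T1} a skeleton path then lies between them on $[r,1]$. It meets $y$ at time $r$, so it equals $y$ at time $t$, which is impossible. Thus $\gamma=\gamma'$ on $[s,r]$.

Let $y_k$ meet the trails at a time $q\leq r$. If $y_k(r)\neq y(r)$, then $\gamma-y_k$ and $\gamma'-y_k$ have the same nonzero sign at time $r$. Otherwise $y_k(t)=y(t)$, and they have the same nonzero sign at time $t$. These differences never change sign. Hence $S^\pm(\gamma)\cap[s,r]=S^\pm(\gamma')\cap[s,r]$. One of these two sets contains $r$, so they determine whether the trail is high.
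\end{proof}

\begin{proof}[Proof of Lemma \ref{l:ext}]
The construction imitates the search for a fixed point of a monotone mapping by bisection. Fix $(s,x)$, and for $t\in[s,1]$ put
$$
\begin{aligned}
a_0(t)&=\sup\{y_i(t):p_i\leq s,\ y_i(s)<x\},\\
b_0(t)&=\inf\{y_i(t):p_i\leq s,\ y_i(s)>x\}.
\end{aligned}
$$
By {\bf T3} and its mirror image these are trails. They are the least and the greatest trail from $(s,x)$. If $y_k(r)=a_0(r)$, then by {\bf S1} all paths in the supremum stay below or on $y_k$ after time $r$. So $S^+(a_0)=\emptyset$, and likewise $S^-(b_0)=\emptyset$.

Fix once and for all an enumeration of the rational points $(p,u)\in[0,1]\times\mathbb{R}$. Let $m_1,m_2,\ldots$ be the corresponding trails $m_{p,u}$. Call step $n$ \emph{active} if $a_{n-1}\leq m_n\leq b_{n-1}$ on $[s,1]$. In this case the restriction of $m_n$ to $[s,1]$ is a trail from $(s,x)$. Put
$$
(a_n,b_n)=\begin{cases}
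(m_n,b_{n-1}),&\mbox{if the step is active and }m_n|_{[s,1]}\mbox{ is low},\\
(a_{n-1},m_n),&\mbox{if the step is active and }m_n|_{[s,1]}\mbox{ is high},\\
(a_{n-1},b_{n-1}),&\mbox{if the step is not active.}
\end{cases}
$$
The monotone limits $a=\lim a_n$ and $b=\lim b_n$ are trails with $a\leq b$. Suppose that $a(p)<u<b(p)$ for a rational point $(p,u)$, with number $n$. By {\bf T1} step $n$ is active, so $u$ equals $a_n(p)$ or $b_n(p)$, a contradiction. By {\bf T2} we conclude that $a=b$. Denote this trail by $c$ and put $f_{s,t}(x)=c(t)$. Property 1 holds.

\emph{Property 2.} Every $a_n$ is low. Every $b_n$ is high or equals $b_0$. Suppose that $c$ is high. Then $c(r)=y(r)$ and $c(t)>y(t)$ for some skeleton path $y$ and some $r<t$. For large $n$ we have $a_n(t)>y(t)$, and therefore
$$
y(r)\leq a_n(r)\leq c(r)=y(r).
$$
By Lemma \ref{l:type} the trail $a_n$ is high, which is false. So $c$ is low.

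Now suppose that $r\in S^-(c)$. The same argument shows that for large $n$ the trail $b_n$ is low and $r\in S^-(b_n)$. This is also false. Thus $S^-(c)=\emptyset$. Since $c$ is low, $S^+(c)=\emptyset$ too. So $c$ follows every skeleton path that it meets.

\emph{Property 3.} Let $r>s$ and $x'=c(r)$. Mark with primes the objects built for $(r,x')$. We must show that $c'=c$ on $[r,1]$. If a skeleton path passes through $(r,x')$, then both trails follow it.

Assume that no skeleton path passes through $(r,x')$. Then $c$ does not meet the skeleton during $[s,r]$. By {\bf T1}, every $m_n$ with $m_n(r)=x'$ coincides with $c$ on $[s,r]$. We claim that
\begin{equation}\label{e:ind}
a'_n=a_n\vee a'_0,\qquad b'_n=b_n\wedge b'_0\qquad\mbox{on }[r,1].
\end{equation}
The skeleton paths that define $a_0$ are strictly below $x'$ at time $r$, so $a_0\leq a'_0$. Similarly $b_0\geq b'_0$. This is \eqref{e:ind} for $n=0$. Assume \eqref{e:ind} for $n-1$ and consider two cases.

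Case 1: $m_n(r)=x'$. On $[s,r]$ we have $a_{n-1}\leq c=m_n\leq b_{n-1}$. On $[r,1]$ we have $a'_0\leq m_n\leq b'_0$. So step $n$ is active for both starting points or for neither. The restrictions of $m_n$ to $[s,1]$ and to $[r,1]$ have the same sets $S^\pm$. Hence the same replacement is made for both points, and \eqref{e:ind} persists.

Case 2: $m_n(r)\neq x'$. The step is not active for $(r,x')$. If it is active for $(s,x)$ and $m_n$ is low, then $a_n=m_n\leq c$, so $m_n(r)<x'$. By {\bf T1} we get $a_{n-1}\leq a_n\leq a'_0$ on $[r,1]$, and \eqref{e:ind} persists. If $m_n$ is high, then in the same way $b_{n-1}\geq b_n\geq b'_0$.

Letting $n\to\infty$ in \eqref{e:ind} gives $c'=c\vee a'_0$. This equals $c$, because $a'_0$ is the least trail from $(r,x')$.

\emph{Property 4.} The enumeration of the skeleton was never used. The functions $a_0,b_0,m_n$ are countable suprema or infima. By {\bf T2}, activity of a step can be checked at time $s$ and at rational times. For a trail $\gamma$ from $(s,x)$ let $\tau_i$ be its first meeting time with $y_i$. Call $i$ positive if $\gamma>y_i$ at some time after $\tau_i$, and negative if $\gamma<y_i$ at some time after $\tau_i$. Then $\gamma$ is high if and only if there is a positive $i$ such that $\tau_i<\tau_k$ for all negative $k$. This is a Borel condition. So all $a_n$, and hence $c$, depend on the data in a Borel way.
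\end{proof}

\subsection{A shift-covariant skeleton}

Let $M=\mathbb{R}$ and $U=\mathbb{Q}$, and assume {\bf TP1--TP4}. The next lemma and its proof are taken from \cite[Lemma 3.2]{R}.

\begin{lemma}\label{l:dense}
Almost surely the paths $Y_{p,u}|_{[p,\infty)}$, $(p,u)\in\mathbb{Q}^2$, satisfy {\bf S2}.
\end{lemma}

\begin{proof}
Fix rational $u$ and $\varepsilon>0$, and an integer $L$. Let $q(t)$ be the probability that the one-point motion started at $u$ hits $u\pm\varepsilon$ by time $t$. By the strong Markov property and {\bf TP4},
$$
q(t)\leq\sum_{z\in\{u-\varepsilon,\,u,\,u+\varepsilon\}}\ \sup_{\tau\leq t}P^{(1)}_\tau\big(z,\{y:|y-z|\geq\varepsilon/2\}\big)=o(t).
$$
Hence $(2Ln+1)q(1/n)\to0$. So almost surely there is $n$ such that every $Y_{k/n,u}$ with $|k|\leq Ln$ stays within $\varepsilon$ of $u$ during $[k/n,(k+1)/n]$. Then for each $s\in(-L,L)$ some particle born before $s$ is within $\varepsilon$ of $u$ at time $s$. Intersect these events over $u$, $\varepsilon$ and $L$.
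\end{proof}

\begin{proof}[Proof of Theorem \ref{t:line}]
If $\mathbb{P}$ is a point mass, then $P^{(1)}_t(x,\cdot)$ is the point mass at some $\varphi(t,x)$. By {\bf TP1}, $\varphi$ is a continuous semiflow, and it has the required properties. Assume that $\mathbb{P}$ is not a point mass.

We first cut the time axis in a covariant way, using the idea of Ambrose \cite{Ambrose}. Choose a continuous function $\Phi$ on $\Omega$ and numbers $\alpha<\beta$ such that $\mathbb{P}(\Phi<\alpha)>0$ and $\mathbb{P}(\Phi>\beta)>0$. By ergodicity, on an invariant Borel set of full measure the continuous function $t\mapsto\Phi(\theta_t\omega)$ makes infinitely many upcrossings of $[\alpha,\beta]$ in both directions of time. Let
$$
\ldots<t_0(\omega)\leq0<t_1(\omega)<\ldots
$$
be the moments at which upcrossings are completed. They are Borel functions of $\omega$ and have no finite accumulation point. The set of these moments for $\theta_h\omega$ is $\{t_k(\omega)-h:k\in\mathbb{Z}\}$.

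Call $\gamma:[s,\infty)\to\mathbb{R}$ an $\omega$-path if $\gamma(s+\cdot)$ is admissible for $\theta_s\omega$. All $\omega$-paths are continuous, and by {\bf A1, A2} they coalesce when they meet. Let $\Omega_1$ be a Borel set of full measure on which the paths of Lemma \ref{l:dense} are $\omega$-paths and satisfy {\bf S2}. Take $\Omega^*$ and $v$ from Lemma \ref{l:sel}, and shrink $\Omega^*$ to the invariant set on which the $t_k$ are defined. For $\omega\in\Omega^*$ consider the paths
$$
Y_{p,u}(\omega,\cdot)|_{[p,\infty)},\qquad p\in t_k-v(\theta_{t_k}\omega)+\mathbb{Q},\quad k\in\mathbb{Z},\quad u\in\mathbb{Q}.
$$
They form a skeleton that consists of $\omega$-paths. Up to enumeration, the skeleton of $\theta_h\omega$ is the skeleton of $\omega$ shifted by $-h$ in time.

Apply Lemma \ref{l:ext} to this skeleton on each interval $[t_k,t_{k+1}]$, mapped affinely onto $[0,1]$. Compose the resulting mappings over consecutive intervals. We obtain a jointly Borel strong flow $\tilde\psi_{s,t}(\omega,x)$. Its trajectories are continuous and follow the skeleton paths that they meet. By property 4 of Lemma \ref{l:ext},
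$$
\tilde\psi_{s+h,t+h}(\omega,x)=\tilde\psi_{s,t}(\theta_h\omega,x).
$$
Outside $\Omega^*$ put $\tilde\psi_{s,t}(\omega,x)=x$. Then $\tilde\varphi(t,\omega,x)=\tilde\psi_{0,t}(\omega,x)$ is a random dynamical system with continuous trajectories. Such trajectories cannot cross, so its mappings are nondecreasing.

It remains to identify the law. Let $\xi$ be $\mathcal{G}_s$-measurable. Choose rational-valued $\mathcal{G}_s$-measurable variables $\xi_n^-<\xi<\xi_n^+$ that converge to $\xi$. Almost surely all $Y_{s,u}$, $u\in\mathbb{Q}$, are $\omega$-paths. By {\bf S2} there are skeleton paths $y^\pm$ with $\xi_n^-<y^-(s)<\xi<y^+(s)<\xi_n^+$. Continuous coalescing paths preserve their order, so
$$
Y_{s,\xi_n^-}(t)\leq y^-(t)\leq\tilde\psi_{s,t}(\xi)\leq y^+(t)\leq Y_{s,\xi_n^+}(t),\qquad t\geq s.
$$
By Lemma \ref{l:part} both outer terms converge to $Z_{s,\xi}(t)$ in probability. Thus \eqref{e:id} holds for $\tilde\psi$, and property 1 of Theorem \ref{t:main} follows as before.
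\end{proof}

The theorems also apply to a flow given in advance.

\begin{corollary}
Under {\bf TP1--TP3}, every stochastic flow $\psi^0$ has a jointly measurable strong modification on its own probability space, with all trajectories $\psi_{s,\cdot}(x)$ c\`adl\`ag on $(s,\infty)$. If $M=\mathbb{R}$ and {\bf TP4} holds, they can all be made continuous on $[s,\infty)$.
\end{corollary}

\begin{proof}
By {\bf SF2} and {\bf SF3}, modifications of $\psi^0_{p,\cdot}(u)$ with paths in $W$ can serve as $Y'_{p,u}$ in the proof of Lemma \ref{l:base}. That proof gives a measurable mapping $\rho$ into $\Omega$ with law $\mathbb{P}$. By \eqref{e:id}, $\psi_{s,t}(\rho(\cdot),x)=\psi^0_{s,t}(x)$ a.s.\ for $x\in U$. By \eqref{e:two} the equality extends to every $x\in M$.
\end{proof}

\section{Examples}

\subsection{Stochastic differential equations}

Consider the equation $dX=a(X)dt+b(X)dw$ in $\mathbb{R}^d$ with bounded continuous coefficients, and assume pathwise uniqueness. The system of $n$ solutions driven by the same $w$ has a well-posed martingale problem with bounded continuous coefficients. So {\bf TP1--TP4} hold, and Theorem \ref{t:main} gives a random dynamical system. This includes the equation of Li and Scheutzow \cite{LS}, which has bounded smooth coefficients but no global continuous semiflow.

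For $d=1$ Theorem \ref{t:line} applies. For instance, $a$ may be bounded and Lipschitz, and $b$ bounded and $1/2$-H\"older. The coefficient $b$ may vanish, and solutions need not meet, so both {\bf TP5} and {\bf TP6} may fail.

\subsection{A flow without a strong right-continuous version}

Here we prove Theorem \ref{t:ex}. Let $M=\{0,1,2,\ldots,\infty\}\times\{-1,1\}$ and $x_*=(\infty,1)$. We call the first coordinate the level and the second the sign. Let $\Pi_n$, $n\geq1$, be independent Poisson processes on $\mathbb{R}$ with rates $\lambda_n=2^{4^n}$. Mark each point of $\Pi_n$ independently with probability $2^{-n}$.

A particle at a finite level $n\geq1$ moves to level $n-1$ at the next point of $\Pi_n$. It changes its sign if this point is marked. Level $0$ is absorbing.

A particle started at time $s$ from a finite level $k\geq n$ leaves level $n$ at a time $\sigma_n^k\in\Pi_n$. This time is nondecreasing in $k$, and $\mathbb{E}(\sigma_n^k-s)=\sum_{l=n}^k\lambda_l^{-1}$. Hence almost surely $\sigma_n^k$ equals some $\sigma_n^\infty$ for all large $k$, and $\sigma_n^\infty\downarrow s$ as $n\to\infty$. The marks are independent of these times, so only finitely many $\sigma_n^\infty$ are marked. This defines a right-continuous motion from $(\infty,\pm1)$, which is at a finite level at every time $t>s$.

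The $n$-point motions are Markov, since the marked processes have independent increments. They satisfy {\bf TP2} and {\bf TP3}. Fix $t>s$. The particles started from $(k,\pm1)$ and $(\infty,\pm1)$ coincide at time $t$ if $\sigma_n^k=\sigma_n^\infty\leq t$ and neither uses a marked point above level $n$. The probability of this event tends to $1$ when first $k\to\infty$ and then $n\to\infty$. So the semigroups preserve continuous functions. Together with right-continuity of paths, this gives {\bf TP1}.

\begin{lemma}\label{l:good}
Almost surely, for all large $n$, every open interval of length $\lambda_n^{-1/2}$ in $[0,2]$ contains two consecutive points $\tau'<\tau$ of $\Pi_n$ such that $\tau-\tau'\geq\lambda_n^{-1}$ and $\tau$ is marked.
\end{lemma}

\begin{proof}
Divide $[0,3]$ into $\lambda_n$ cells of equal length. Call a cell successful if its three thirds contain $1$, $0$ and $1$ points of $\Pi_n$, and the last point is marked. Cells are successful independently, with probability $e^{-3}2^{-n}$. An interval of length $\lambda_n^{-1/2}$ contains at least $\lambda_n^{1/2}/3-2$ consecutive cells. So the statement fails for a given $n$ with probability at most
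$$
\lambda_n\big(1-e^{-3}2^{-n}\big)^{\lambda_n^{1/2}/3-2}.
$$
These bounds are summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
Call a marked configuration good if it is locally finite, defines the motions from all rational times as above, and satisfies Lemma \ref{l:good}. Let $\psi$ be a strong flow with our transition probabilities. By {\bf SF2} and {\bf SF3}, the countable array $\psi_{p,q}(x)$, with rational $p<q$ and $x\in M$, has the same law as in the Poisson model. The arrays produced by good configurations form an analytic set of full measure. So almost surely the array of $\psi$ is produced by some good configuration. Fix such a realization and configuration.

We have $\lambda_{n+1}^{-1/2}=\lambda_n^{-2}<1/(2\lambda_n)$. Hence for large $n$ the pairs $\tau_n'<\tau_n$ from Lemma \ref{l:good} can be chosen in $(0,1)$ so that $[\tau'_{n+1},\tau_{n+1}]$ lies in the open left half of $(\tau'_n,\tau_n)$. These intervals shrink to a point $s$. The first point of $\Pi_n$ after $s$ is $\tau_n$, and $\tau_n-s\geq1/(2\lambda_n)$.

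Suppose that $\psi_{s,t}(x_*)\to x_*$ as $t\downarrow s$. The flow is strong, so
$$
\psi_{s,q}(x_*)=\psi_{p,q}(\psi_{s,p}(x_*))\qquad\mbox{for rational }s<p<q.
$$
Therefore, at rational times this trajectory agrees with a path on $(s,\infty)$ that stays at finite levels and obeys the rule of motion. Its level tends to $\infty$ as $t\downarrow s$. So for large $n$ it leaves level $n$ at a time $\sigma_n$, where $\sigma_n\downarrow s$ and $\sigma_n$ is the first point of $\Pi_n$ after $\sigma_{n+1}$.

By Lemma \ref{l:good}, $\sigma_k-\sigma_{k+1}\leq\lambda_k^{-1/2}$ for large $k$. Thus for large $n$
$$
\sigma_{n+1}-s\leq\sum_{k>n}\lambda_k^{-1/2}\leq2\lambda_n^{-2}<\frac1{2\lambda_n}\leq\tau_n-s.
$$
It follows that $\sigma_n=\tau_n$ for all large $n$. All these points are marked, so the sign changes infinitely often as $t\downarrow s$. This contradicts the convergence to $x_*$.
\end{proof}

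\end{document}
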